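\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[pro]{Definition}
\newtheorem{ex}[pro]{Example}
\newcommand{\al}{\alpha}
\newcommand{\Lm}{\Lambda}
\newcommand{\Del}{\Delta}
\newcommand{\ovl}{\overline}
\newcommand{\bfi}{\mathbf i}
\newcommand{\by}{\mathbf y}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Decorations and Monomial Demazure Crystals]
{Decorations and Monomial Demazure Crystals for Classical Groups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakashima's explicit formulas for the
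Berenstein--Kazhdan decoration of a classical group, and of their
description by monomial realizations of Demazure crystals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The monomial realization of Nakajima \cite{Nj} and Kashiwara \cite{K2}
presents a crystal base $B(\lambda)$ as a set of Laurent monomials in
variables $Y_{m,i}$. The same monomials occur in the theory of geometric
crystals. For a simple algebraic group, Berenstein and Kazhdan \cite{BK}
defined a function $f_B$, the decoration, whose tropicalization cuts out
the highest weight crystals of the Langlands dual group. In the
coordinates given by a reduced word $\bfi$ of the longest element, it has
the form
\[
 f_B(t\Theta^-_\bfi(c))=\sum_i\bigl(P_i(c)+\al_i(t)Q_i(c)\bigr),
\]
where $P_i$ and $Q_i$ are generalized minors.

Nakashima conjectured that, for a suitable word, each $P_i$ is a sum over
a Demazure crystal of monomials and each $Q_i$ is a sum over an opposite
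Demazure crystal, with positive integer coefficients. He proved this for
type $A_n$ in \cite{N1}. The main result of \cite{N2} consists of explicit
formulas for all $P_i$ and $Q_i$ in types $B_n$, $C_n$, $D_n$, together
with the conjecture for these types. The proof there evaluates
determinants type by type, uses a combinatorics of triangles for the spin
representations, and constructs a rectification of columns for type $C_n$.

The purpose of this article is to prove the same formulas, with their
coefficients, and the conjecture for all classical types, without
expanding any minor. The tool is a class of products which we call
\emph{$j$-blocks}. One identity in $SL_2$ shows that $P_i$ is a linear
combination of $j$-blocks for every $j$, and this property together with
a single term determines $P_i$ (Theorem \ref{char}). So a proposed
formula is proved by grouping its terms into blocks. The monomials of a
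$j$-block are stable under the Kashiwara operators $\te_j$ and $\tf_j$, so
the same grouping also gives the statement about crystals. The types
$B_n$, $C_n$, $D_n$ are treated together. Apart from basic Lie theory and
generalities on crystals, we quote only the realization theorem
(Theorem \ref{real}). We do not treat the conjecture for the exceptional
types.

Let us describe the related work and the sources of the ideas. Kanakubo,
Koshevoy and Nakashima \cite{KKN1,KKN2} analyzed the $\bfi$-trails of
\cite{BZ} and obtained an algorithm which lists the monomials of $P_i$ for
every reduced word in classical type. In particular they showed that $P_i$
has just one monomial without negative exponents
\cite[Proposition 3.11, Lemma 3.13]{KKN2}; we reprove this in a few lines.
Kanakubo \cite{Ka} related monomial crystals to the inequalities of
polyhedral realizations. Blocks, the uniqueness argument by dominant
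monomials, and the use of the last variable of a monomial come from the
theory of $q$-characters of Frenkel, Reshetikhin and Mukhin \cite{FR,FM}.
Zeitlin \cite{Z} recently applied that uniqueness argument to the
$q$-Miura transformation. Proposition \ref{dem} is an elementary version
of two known facts: the monomials of certain $q$-characters form a crystal
(Nakajima \cite{Nj}), and truncations of monomial crystals are Demazure
crystals (Gibson \cite{G}). The sums in Sect.~5 are analogues of the
tableau sums of Kuniba and Suzuki \cite{KS}, and our grouping of
neighbouring letters follows the treatment of factorized difference
operators in \cite{KOSY,Ts}. What is added here is the direct passage from
the decoration to blocks, and the resulting proof.

Sect.~2 fixes the notation. In Sect.~3 we recall the monomial realization
and study blocks. In Sect.~4 we characterize the decoration and deduce the
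case $A_n$. Sect.~5 contains the main theorems for $B_n$, $C_n$, $D_n$ and
their proof.

\section{Preliminaries and Notations}

Let $G$ be a simply connected simple algebraic group over $\mathbb C$,
with Chevalley generators $e_i,f_i,h_i$ $(i\in I=\{1,\dots,n\})$, simple
roots $\al_i$, fundamental weights $\Lm_i$ and Cartan matrix
$a_{ij}=\al_j(h_i)$. Put
\begin{gather*}
 x_i(a)=\exp(ae_i),\qquad y_i(a)=\exp(af_i),\\
 \ovl s_i=x_i(-1)y_i(1)x_i(-1),\qquad \by_i(c)=y_i(c)\al_i^\vee(c^{-1}).
\end{gather*}
For an element $w$ of the Weyl group, $\ovl w$ is the product of the
$\ovl s_i$ along a reduced word. Let $w_0$ be the longest element, and
define $i^*$ by $w_0\al_i=-\al_{i^*}$. We have
\begin{align}
 \by_j(c)&=x_j(c^{-1})\,\ovl s_j\,x_j(c),\label{sl2}\\
 \by_i(c)\,x_j(a)&=x_j(ac^{-a_{ij}})\,\by_i(c)\qquad(i\ne j).\label{comm}
\end{align}
Indeed, both sides of \eqref{sl2} come from the matrix
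$\left(\begin{smallmatrix}c^{-1}&0\\1&c\end{smallmatrix}\right)\in SL_2$,
and \eqref{comm} follows from $[e_j,f_i]=0$.

Let $U$ be the subgroup generated by the $x_i(a)$, and let $\chi_i$ be its
additive character with $\chi_i(x_j(a))=\delta_{ij}a$. Let $B^-$ be the
opposite Borel subgroup and $\pi^+:B^-U\to U$ the projection. Let $\eta$
be the anti-automorphism of $G$ which fixes all $x_i(a)$, $y_i(a)$ and
inverts the elements of the maximal torus. It satisfies
$\eta(\ovl w_0)=\ovl w_0$, $\eta(\by_i(c))=\by_i(c^{-1})$ and
$\chi_i\circ\eta=\chi_i$. The \emph{decoration} of \cite{BK} is
\[
 f_B(g)=\sum_{i\in I}\Bigl(\chi_i(\pi^+(\ovl w_0^{\,-1}g))
 +\chi_i(\pi^+(\ovl w_0^{\,-1}\eta(g)))\Bigr).
\]

Fix a reduced word $\bfi=(i_1,\dots,i_N)$ of $w_0$ and set
\[
 \Theta=\Theta^-_\bfi(c)=\by_{i_1}(c_1)\cdots\by_{i_N}(c_N).
\]
By \eqref{sl2} we can write $\Theta=u_1\ovl w_0u_2$ with $u_1,u_2\in U$.
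Define $P_i=\chi_i(u_2)$ and $Q_i=\chi_i(u_1)$. For $t$ in the maximal
torus we have $\eta(t\Theta)=\eta(u_2)\ovl w_0\eta(u_1)t^{-1}$, so the
summands of $f_B(t\Theta)$ are
\[
 \chi_i(\pi^+(\ovl w_0^{\,-1}t\Theta))=P_i,\qquad
 \chi_i(\pi^+(\ovl w_0^{\,-1}\eta(t\Theta)))=\al_i(t)Q_i .
\]
Applying $\eta$ to $\Theta$ also gives, for the reversed word
$\bfi'=(i_N,\dots,i_1)$,
\begin{equation}\label{PQ}
 Q_i^{\bfi}(c_1,\dots,c_N)=P_i^{\bfi'}(c_N^{-1},\dots,c_1^{-1}).
\end{equation}

Let $u_{\Lm_i}$ be a highest weight vector of the fundamental
representation $V(\Lm_i)$. The generalized minor
$\Del_{w\Lm_i,w'\Lm_i}(g)$ is the coefficient of $\ovl wu_{\Lm_i}$ in the
weight decomposition of $g\ovl{w'}u_{\Lm_i}$. For $w=w_0$ it is invariant
under left multiplication of $g$ by $U$. From
$u_2\ovl s_iu_{\Lm_i}=\ovl s_iu_{\Lm_i}+\chi_i(u_2)u_{\Lm_i}$ and
$e_{i^*}\ovl w_0u_{\Lm_i}=\ovl{w_0s_i}\,u_{\Lm_i}$ we obtain
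\begin{equation}\label{minor}
 P_i=\Del_{w_0\Lm_i,s_i\Lm_i}(\Theta),\qquad
 Q_{i^*}=\Del_{w_0s_i\Lm_i,\Lm_i}(\Theta).
\end{equation}

Finally, for $1\le k\le N$ put
\[
 \beta_k=s_{i_N}\cdots s_{i_{k+1}}\al_{i_k},\qquad
 \beta'_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}=-w_0\beta_k .
\]
Each of these two lists contains every positive root once, and reversing
the word exchanges them.

\section{Monomial Realization and Blocks}

\subsection{Definitions}
Let $(i_p)$ be a sequence in $I$ indexed by an interval of $\bbZ$. It will
be either a reduced word or a \emph{cyclic sequence}, that is, one indexed
by $\bbZ$ with $i_{p+n}=i_p$ and $\{i_1,\dots,i_n\}=I$. To each $p$ we
attach a variable $c_p$ of \emph{colour} $i_p$. Let $p^+$ be the next
index of the same colour. When $p^+$ exists, put
\[
 A_p=c_pc_{p^+}\prod_{p<q<p^+}c_q^{\,a_{i_q,i_p}} .
\]
For a Laurent polynomial $F$, let $\supp F$ be its set of monomials. Let
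$[F]_+$ be the sum of its terms in which no exponent is negative.

\begin{df}
Let $j\in I$, and let $M=\prod c_p^{l_p}$ be a Laurent monomial with
$l_p\ge0$ whenever $i_p=j$. The \emph{$j$-block} with \emph{head} $M$ is
\[
 E_j(M)=M\prod_{p:\ i_p=j,\ p^+\text{ exists}}(1+A_p^{-1})^{l_p}.
\]
\end{df}

A product of $j$-blocks is a $j$-block. So is any monomial free of the
colour $j$.

For a cyclic sequence, the Laurent monomials form a crystal as follows.
The weight of $M=\prod c_p^{l_p}$ is $\sum l_p\Lm_{i_p}$. Run through the
indices $p$ of colour $j$ in increasing order, writing $|l_p|$ copies of
the sign of $l_p$, and cancel adjacent pairs $(-,+)$ as long as possible.
If the rightmost remaining $+$ comes from $c_p$, then $\tf_jM=MA_p^{-1}$.
If the leftmost remaining $-$ comes from $c_p$, then $\te_jM=MA_{p-n}$.
If there is no such sign, the result is $0$. With
$Y_{m,i_p}=c_{p+(m-1)n}$ $(1\le p\le n)$, this is the crystal of
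\cite{K2} attached to the cyclic sequence, as used in \cite[\S5.1]{N2}.

\begin{thm}[\cite{K2,Nj}]\label{real}
These rules define a crystal. The connected component $B(c_k)$ of the
variable $c_k$ is isomorphic to $B(\Lm_{i_k})$, with highest element $c_k$.
\end{thm}

If $s_{j_l}\cdots s_{j_1}$ is a reduced expression and $b$ is the highest
element of $B(\lambda)$, the non-zero elements
$\tf_{j_l}^{a_l}\cdots\tf_{j_1}^{a_1}b$ $(a_1,\dots,a_l\ge0)$ form a
\emph{Demazure crystal} \cite{K1}. Using the lowest element and the
operators $\te_j$ instead, we get an \emph{opposite Demazure crystal}.

\subsection{Balanced polynomials}
In this subsection the sequence is cyclic. The first and last variables of
$A_p$ are $c_p$ and $c_{p+n}$, so the $A_p$ are multiplicatively
independent.

\begin{df}
A Laurent polynomial $T$ is \emph{balanced} if, for every $j\in I$, it is
a sum of $j$-blocks (repetitions are allowed). It has \emph{top} $c_k$ if
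$c_k^{-1}T$ is a polynomial in the $A_p^{-1}$ with constant term $1$. It
has \emph{bottom} $c_k^{-1}$ if $c_kT$ is a polynomial in the $A_p$ with
constant term $1$.
\end{df}

The non-zero coefficients of a balanced polynomial are positive integers.

\begin{lem}\label{closed}
Let $T$ be balanced and $M\in\supp T$. If the exponent of $c_p$ in $M$ is
positive, then $MA_p^{-1}\in\supp T$. If it is negative, then
$MA_{p-n}\in\supp T$. In particular, $\supp T\cup\{0\}$ is stable under
all $\te_j$ and $\tf_j$.
\end{lem}

\begin{proof}
Let $j=i_p$. No cancellation occurs in a sum of blocks, so it suffices to
consider one block $E_j(H)$, where $H=\prod c_q^{l_q}$. Its monomials are
$H\prod_{i_q=j}A_q^{-d_q}$ with $0\le d_q\le l_q$, and the exponent of
$c_p$ in such a monomial is $l_p-d_p-d_{p-n}$. If this is positive, then
$d_p<l_p$. If it is negative, then $d_{p-n}>0$.
\end{proof}

\begin{pro}\label{dem}
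Let $T$ be balanced with top $c_k$.
\begin{enumerate}
\item No variable $c_p$ with $p<k$ occurs in $T$, and $[T]_+=c_k$.
\item $\supp T=B(c_k)$.
\item For $N\ge k$, the monomials of $T$ which involve only
$c_k,\dots,c_N$ are the non-zero elements
$\tf_{i_{N-n}}^{a_{N-n}}\cdots\tf_{i_{k+1}}^{a_{k+1}}\tf_{i_k}^{a_k}c_k$
$(a_p\ge0)$. The product of operators is empty if $N-n<k$.
\end{enumerate}
\end{pro}

\begin{proof}
Each $M\in\supp T$ is uniquely of the form $c_k\prod A_p^{-v_p}$, and all
$v_p\ge0$. Suppose $M\ne c_k$, and let $p$ and $q$ be the smallest and the
largest index at which $v$ is non-zero. If $p<k$, then $c_p$ has exponent
$-v_p<0$ in $M$. Lemma \ref{closed} then gives a monomial of $T$ with
$v_{p-n}=-1$, which is impossible. Hence $k\le p\le q$, and
\begin{equation}\label{last}
 \text{the last variable of $M$ is $c_{q+n}$, with exponent $-v_q<0$.}
\end{equation}
This proves (i).

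For any $q$, let $S_q$ be the set of monomials of $T$ with $v_p=0$ for all
$p>q$. Then $S_q=\{c_k\}$ for $q<k$. We claim that
\begin{equation}\label{step}
 S_q=\{\tf_{i_q}^{\,a}M\mid M\in S_{q-1},\ a\ge0\}\setminus\{0\}
 \qquad(q\ge k).
\end{equation}
Let $j=i_q$ and $M\in S_q$. The only variable of colour $j$ after $c_q$
which can occur in $M$ is $c_{q+n}$, with exponent $-v_q\le0$. So
$\tf_jM$ is $0$ or $MA_p^{-1}$ with $p\le q$, and by Lemma \ref{closed} it
lies in $S_q\cup\{0\}$. This gives the inclusion $\supset$. The operator
$\te_j$ also preserves $S_q\cup\{0\}$, since it lowers one of the $v_p$.
If $v_q>0$, the last sign of colour $j$ is a minus and cannot be
cancelled, so $\te_jM\ne0$. Thus, applying $\te_j$ to $M$ as often as
possible, we arrive in $S_{q-1}$. This proves \eqref{step}.

Taking $q$ large, we see that $\supp T$ is connected, and (ii) follows
from Lemma \ref{closed}. By \eqref{last}, the monomials in (iii) are those
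of $S_{N-n}$, so (iii) follows from \eqref{step}.
\end{proof}

\subsection{Duality}\label{dual}
Fix $N$. The \emph{mirror} replaces a sequence $(i_p)$ by $(i_{N+1-p})$
and substitutes $c_p\mapsto c_{N+1-p}^{-1}$. By \eqref{PQ}, it takes $Q_i$
to the function $P_i$ of the reversed word. It takes $A_p$ to the monomial
$A_{N+1-p^+}^{-1}$ of the reversed sequence.

Suppose that the sequence is cyclic. Then the mirror exchanges tops and
bottoms. It reverses each string of signs and changes every sign, so it
exchanges $\te_j$ and $\tf_j$. It also takes $j$-blocks to $j$-blocks,
because $c_p(1+A_p^{-1})$ equals $c_{p^+}^{-1}(1+A_p)$ times a monomial
free of the colour $i_p$. Hence it preserves balanced polynomials.

\section{Characterization of the decoration $f_B$}

\subsection{Generalized minors and blocks}
The following theorem holds for any $G$ and any reduced word $\bfi$ of
$w_0$. The blocks in it are those of the finite sequence $\bfi$.

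\begin{thm}\label{char}
Let $k$ be the index with $\beta_k=\al_i$. Then $P_i$ is the unique
Laurent polynomial $F$ in $c_1,\dots,c_N$ such that
\begin{enumerate}
\item for every $j\in I$, $F$ is a linear combination of $j$-blocks;
\item $[F]_+=c_k$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{$P_i$ satisfies} (i). Fix $j$. Rewrite each factor of $\Theta$ of
colour $j$ by \eqref{sl2}, and use \eqref{comm} to move its first factor
to the left across the adjacent factors of other colours. Then
$x_j(c_{p^+}^{-1})$ arrives next to $x_j(c_p)$ as $x_j(c_pA_p^{-1})$, and
the factor coming from the first letter $j$ arrives at the left end. Thus
\[
 \Theta\in U\,g_1\cdots g_N,\qquad
 g_p=\begin{cases}\ovl s_j\,x_j(E_j(c_p))&\text{if }i_p=j,\\
 \by_{i_p}(c_p)&\text{if }i_p\ne j.\end{cases}
\]
By \eqref{minor} and left invariance,
$P_i=\Del_{w_0\Lm_i,s_i\Lm_i}(g_1\cdots g_N)$. This is a polynomial in the
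$E_j(c_p)$ with $i_p=j$ and the $c_p^{\pm1}$ with $i_p\ne j$, all of which
are $j$-blocks.

\emph{$P_i$ satisfies} (ii). Put $w=s_{i_{k+1}}\cdots s_{i_N}$. Since
$w\al_i=\al_{i_k}$, we have $s_{i_k}w=ws_i$. So deleting $i_k$ from $\bfi$
and appending $i$ gives another reduced word of $w_0$. Define vectors in
$V(\Lm_i)$ by
\[
 \xi_N=\ovl s_iu_{\Lm_i},\qquad \xi_{p-1}=\ovl s_{i_p}\xi_p\quad(p\ne k),
 \qquad \xi_{k-1}=\xi_k .
\]
As the new word is reduced, $\xi_0=\ovl w_0u_{\Lm_i}$, and
$e_{i_p}\xi_p=0$ for $p\ne k$. Hence, by \eqref{sl2},
\[
 [\by_{i_p}(c_p)\xi_p]_+=[x_{i_p}(c_p^{-1})\xi_{p-1}]_+=\xi_{p-1}
 \qquad(p\ne k).
\]
We have $f_i\xi_N=0$ and $h_i\xi_N=-\xi_N$. So $\xi_k=\ovl w\xi_N$
satisfies $f_{i_k}\xi_k=0$ and $h_{i_k}\xi_k=-\xi_k$, which gives
$\by_{i_k}(c_k)\xi_k=c_k\xi_{k-1}$. The factors of $\Theta$ depend on
distinct variables, so $[\ \cdot\ ]_+$ can be taken factor by factor. Thus
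$[\Theta\xi_N]_+=c_k\xi_0$, and $[P_i]_+=c_k$ by \eqref{minor}.

\emph{Uniqueness.} Order the monomials lexicographically by the exponents
of $c_1,\dots,c_N$. Then $A_p>1$, so the largest monomial of a block is
its head. If $D\ne0$ satisfies (i), its largest monomial is therefore the
head of a $j$-block for every $j$. It has no negative exponent, so
$[D]_+\ne0$. Since $F-P_i$ satisfies (i) and $[F-P_i]_+=0$, we get
$F=P_i$.
\end{proof}

Suppose now that $\bfi$ is the part $1\le p\le N$ of a cyclic sequence.
For a Laurent polynomial $T$ in the $c_p$ $(p\in\bbZ)$, let $T^\circ$ be
the sum of the terms which involve only $c_1,\dots,c_N$.

\begin{cor}\label{crit}
Let $T$ be balanced and $1\le k\le N$.
\begin{enumerate}
\item If $T$ has top $c_k$ and $\beta_k=\al_i$, then $P_i=T^\circ$, and
$\supp P_i$ is a Demazure crystal in the connected component $\supp T$.
\item If $T$ has bottom $c_k^{-1}$ and $\beta'_k=\al_i$, then
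$Q_i=T^\circ$, and $\supp Q_i$ is an opposite Demazure crystal in the
connected component $\supp T$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Proposition \ref{dem} (i) and \eqref{last}, $T^\circ$ is obtained
by putting $A_p^{-1}=0$ for all $p>N-n$ in the polynomial $c_k^{-1}T$ and
multiplying by $c_k$. Write $T$ as a sum of $j$-blocks. If the head of a
block is killed by this operation, so is the whole block. Otherwise the
head involves only $c_1,\dots,c_N$, and the block loses just its factors
$1+A_p^{-1}$ with $p+n>N$. It then becomes a $j$-block of the word $\bfi$.
Since $[T^\circ]_+=c_k$, Theorem \ref{char} gives $P_i=T^\circ$. The rest
is Proposition \ref{dem} (ii), (iii), because $s_{i_{N-n}}\cdots s_{i_k}$
is reduced.

(ii) is the mirror image of (i), by \S\ref{dual}.
\end{proof}

\subsection{Classical groups and the case $A_n$}
We number the nodes in the standard way, so that $a_{n,n-1}=-2$ for $B_n$,
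$a_{n-1,n}=-2$ for $C_n$, and $n-1$, $n$ are the spin nodes of $D_n$. Put
$r=n$ for $B_n$, $C_n$ $(n\ge2)$, and $r=n-1$ for $D_n$ $(n\ge4)$. From
now on we use the reduced word of \cite{N1,N2}:
\[
 \bfi_0=\begin{cases}
 (1,\dots,n)(1,\dots,n-1)\cdots(1,2)(1)&\text{for }A_n,\\
 (1,\dots,n)^r&\text{for }B_n,\ C_n,\ D_n.\end{cases}
\]
The variable of the $m$-th occurrence of $i$ is written $Y_{m,i}$ (it is
$c_i^{(m)}$ in \cite{N2}), and $m$ is called its \emph{level}. We write
$A_{m,i}$ for the corresponding $A_p$, and put $Y_{m,0}=1$. The crystal
structure is that of the cyclic sequence
$\cdots(1,\dots,n)(1,\dots,n)\cdots$.

\begin{lem}\label{pos}
Let $c_k=Y_{m,1}$, where $1\le m\le n$ for $A_n$ and $1\le m<r$ for the
other types. Then $\beta'_k=\al_m$ and $\beta_k=\al_{m^*}$.
\end{lem}

\begin{proof}
The position $k$ is preceded by $m-1$ cycles. The $j$-th of them from the
right is $s_1\cdots s_l$ with $l>j$, and it sends $\al_j$ to $\al_{j+1}$.
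\end{proof}

\begin{thm}[\cite{N1}]
For type $A_n$ and $1\le i\le n$, we have
\[
 P_i=\sum_{j=1}^{i}\frac{Y_{n+1-i,j}}{Y_{n+2-i,j-1}},\qquad
 Q_i=\sum_{j=1}^{i}\frac{Y_{i+1-j,j-1}}{Y_{i+1-j,j}} .
\]
The monomials of $P_i$ form a Demazure crystal in $B(\Lm_1)$, and those of
$Q_i$ form an opposite Demazure crystal in $B(\Lm_n)$.
\end{thm}

\begin{proof}
For $m\ge1$ and $m+j\le n$, the word and the cyclic sequence have the same
monomial $A_{m,j}=Y_{m,j}Y_{m+1,j}/(Y_{m,j+1}Y_{m+1,j-1})$. Let $M_j$ be
the $j$-th term of the first sum. A colour $j<i$ occurs only in the block
$M_j+M_{j+1}=M_j(1+A_{n+1-i,j}^{-1})$. The colour $i$ occurs only in
$M_i$, which is an $i$-block since $Y_{n+1-i,i}$ is the last variable of
this colour. No other colour occurs. As $i^*=n+1-i$, Theorem \ref{char}
and Lemma \ref{pos} show that the sum is $P_i$. For $j<i$, the operator
$\tf_j$ sends $M_j$ to $M_{j+1}$ and kills the other terms. So the terms
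form the Demazure crystal of $s_{i-1}\cdots s_1$.

The terms $M'_j$ of the second sum satisfy $M'_1=Y_{i,1}^{-1}$ and
$M'_{j+1}=M'_jA_{i-j,j}$, and $Y_{1,i}$ is the first variable of colour
$i$. So the same argument applies to the mirror image of this sum.
\end{proof}

\section{Explicit form of $f_B$ for $B_n$, $C_n$ and $D_n$}

\subsection{Main theorems}
The letter $\nu$ denotes a node with $r\le\nu\le n$. For $D_n$ let $\nu'$
be the other such node, and for $B_n$ let $\nu'=\nu=n$. Put
\[
 X_{m,j}=Y_{m,j}\quad(0\le j<r),\qquad
 X_{m,r}=\begin{cases}Y_{m,n}&\text{for }C_n,\\
 Y_{m,\nu}Y_{m,\nu'}&\text{for }B_n,\ D_n.\end{cases}
\]
To the letters of the alphabet $1<\dots<r<\ovl r<\dots<\ovl1$ we attach
the monomials
\[
 z_j(m)=\frac{X_{m,j}}{X_{m+1,j-1}},\qquad
 z_{\ovl j}(m)=\frac{X_{m+r+1-j,\,j-1}}{X_{m+r+1-j,\,j}}
 \qquad(1\le j\le r,\ m\in\bbZ).
\]
We also put
\[
 z_0(m)=0\quad\text{for }C_n,\qquad
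 z_0(m)=\frac{Y_{m,\nu}}{Y_{m+1,\nu'}}+\frac{Y_{m,\nu'}}{Y_{m+1,\nu}}
 \quad\text{for }B_n,\ D_n .
\]
For a set of letters $J=\{j_1<\dots<j_l\}$, let
\[
 z_J=z_{j_1}(r-1)\,z_{j_2}(r-2)\cdots z_{j_l}(r-l).
\]
Define
\begin{equation}\label{Tnu}
 T_n=\sum_{|J|=n}z_J\quad\text{for }C_n,\qquad
 T_\nu=\sum_{J\subset\{1,\dots,r\}}\frac{z_J}{Y_{r-|J|,\,\nu(J)}}
 \quad\text{for }B_n,\ D_n .
\end{equation}
In the first sum $J$ runs over subsets of the whole alphabet. In the
second, $\nu(J)=\nu$ if $r-|J|$ is odd and $\nu(J)=\nu'$ if it is even. In
all cases the term of $J=\{1,\dots,r\}$ telescopes to $Y_{0,\nu}$.

\begin{thm}[\cite{N2}]\label{main1}
For the types $B_n$, $C_n$, $D_n$ and the word $\bfi_0$, we have
\begin{align*}
 P_i&=\sum_{j=1}^{r}z_j(i)+z_0(i)+\sum_{j=i+1}^{r}z_{\ovl j}(i),&
 Q_i&=\sum_{j=1}^{i}\frac{Y_{i+1-j,j-1}}{Y_{i+1-j,j}}&&(1\le i<r),\\
 P_\nu&=Y_{r,\nu},& Q_\nu&=T_\nu-Y_{0,\nu}&&(r\le\nu\le n).
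\end{align*}
\end{thm}

\begin{thm}[\cite{N2}]\label{main2}
These Laurent polynomials have positive integer coefficients. Moreover:
\begin{enumerate}
\item For $i<r$, $\supp P_i$ is a Demazure crystal in
$B(Y_{i,1})\cong B(\Lm_1)$, and $\supp Q_i$ is an opposite Demazure
crystal in $B(Y_{i-r,1})\cong B(\Lm_1)$.
\item For $\nu\ge r$, $\supp P_\nu$ is the Demazure crystal
$\{Y_{r,\nu}\}$ in $B(Y_{r,\nu})$. The set $\supp Q_\nu$ equals
$B(Y_{0,\nu})\setminus\{Y_{0,\nu}\}$, and it is an opposite Demazure
crystal in $B(Y_{0,\nu})\cong B(\Lm_\nu)$.
\end{enumerate}
Thus Nakashima's conjecture holds for the classical groups.
\end{thm}

\begin{ex}
For $C_2$, write $(Y_{1,1},Y_{1,2},Y_{2,1},Y_{2,2})=(a,b,c,d)$. Then
\[
 P_1=a+\frac bc+\frac cd,\qquad P_2=d,\qquad Q_1=\frac1a,\qquad
 Q_2=\frac{a^2}b+2\,\frac ac+\frac b{c^2}+\frac1d .
\]
The coefficient $2$ comes from $J=\{1,\ovl1\}$ and $J=\{2,\ovl2\}$.
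\end{ex}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Put
\[
 T(m)=z_0(m)+\sum_{j=1}^r\bigl(z_j(m)+z_{\ovl j}(m)\bigr).
\]

\begin{lem}\label{bal}
$T(m)$ is balanced, with top $Y_{m,1}$ and bottom $Y_{m+r,1}^{-1}$.
$T_\nu$ is balanced, with bottom $Y_{r,\nu^*}^{-1}$.
\end{lem}

\begin{proof}
From the Cartan matrices we read off
\[
 A_{m,j}=\frac{X_{m,j}X_{m+1,j}}{X_{m,j+1}X_{m+1,j-1}}\quad(j<r),\qquad
 A_{m,\nu}=\frac{Y_{m,\nu}Y_{m+1,\nu}}{Y_{m+1,r-1}^{\,e}},
\]
where $e=2$ for $C_n$ and $e=1$ for $B_n$, $D_n$. Hence, for $j<r$,
\begin{equation}\label{chain}
 z_{j+1}(m)=z_j(m)A_{m,j}^{-1},\qquad
 z_{\ovl j}(m)=z_{\ovl{j+1}}(m)A_{m+r-j,j}^{-1},
\end{equation}
and in the middle of the alphabet
\begin{align}
 z_{\ovl n}(m)&=z_n(m)A_{m,n}^{-1}&&\text{for }C_n,\label{midC}\\
 z_r(m)+z_0(m)+z_{\ovl r}(m)
 &=z_r(m)(1+A_{m,\nu}^{-1})(1+A_{m,\nu'}^{-1})
 &&\text{for }B_n,\ D_n.\label{midBD}
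\end{align}

\emph{The colours $j<r$, and the colour $n$ of $C_n$.} For $j<r$, call
$(j,j+1)$ and $(\ovl{j+1},\ovl j)$ the $j$-pairs. For $C_n$, call
$(n,\ovl n)$ the $n$-pair. The colour $j$ occurs in $z_a(m)$ only if $a$
belongs to a $j$-pair. For a $j$-pair $(a,b)$, the factors of colour $j$
in $z_a(m)$ and $z_b(m)$ are $Y_{l,j}$ and $Y_{l+1,j}^{-1}$ for some $l$,
and $z_b(m)=z_a(m)A_{l,j}^{-1}$. Therefore
\begin{equation}\label{three}
 1,\qquad z_a(m)+z_b(m),\qquad z_a(m)z_b(m-1)
\end{equation}
are $j$-blocks, the last one being free of the colour $j$. In particular
$T(m)$ is a sum of $j$-blocks. In \eqref{Tnu}, group together the sets $J$
which agree outside the $j$-pairs and meet each $j$-pair in the same
number of letters. The letters of a pair are consecutive. So the sum over
one group is a monomial free of the colour $j$, times one factor of the
form \eqref{three} for each $j$-pair. This is a $j$-block.

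\emph{The colours $j\ge r$ of $B_n$ and $D_n$.} In $T(m)$ these occur only
in \eqref{midBD}, which is one $j$-block for $B_n$ and a sum of two for
$D_n$. In $T_\nu$, group $J\subset\{1,\dots,r-1\}$ with $J\cup\{r\}$. With
$m=r-|J|$ and $\mu=\nu(J)$, the two terms add up to
\begin{equation}\label{spin}
 z_J\Bigl(\frac{z_r(m-1)}{Y_{m-1,\mu'}}+\frac1{Y_{m,\mu}}\Bigr)
 =z_J\,\frac{Y_{m-1,\mu}}{Y_{m,r-1}}\,(1+A_{m-1,\mu}^{-1}).
\end{equation}
Here $z_J$ has only colours less than $r$. So \eqref{spin} is a $j$-block
if $j=\mu$, and otherwise it is a sum of two monomials free of the colour
$j$. Thus $T(m)$ and $T_\nu$ are balanced.

\emph{Tops and bottoms.} By \eqref{chain}--\eqref{midBD}, $T(m)$ has top
$z_1(m)=Y_{m,1}$ and bottom $z_{\ovl1}(m)=Y_{m+r,1}^{-1}$. Among the sets
$J$ in \eqref{Tnu}, replacing a letter by its successor (when that is not
in $J$) multiplies the term by some $A_p^{-1}$. For $B_n$ and $D_n$, so
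does deleting the letter $r$, by \eqref{spin}. For $C_n$, these moves lead
from every $J$ to $\{\ovl n,\dots,\ovl1\}$, whose term is
$\prod_jY_{n,j-1}/Y_{n,j}=Y_{n,n}^{-1}$. For $B_n$ and $D_n$, they lead to
$\emptyset$, whose term is $Y_{r,\nu(\emptyset)}^{-1}$. These terms are
therefore the bottoms. Finally $\nu^*=\nu$, except that $\nu^*=\nu'$ for
$D_n$ with $r$ even. So the bottom is $Y_{r,\nu^*}^{-1}$ in all cases.
\end{proof}

We now apply Corollary \ref{crit}. Here $T^\circ$ consists of the terms of
$T$ all of whose variables have level in $\{1,\dots,r\}$.

Let $i<r$, so that $i^*=i$. By Lemma \ref{pos}, the position $k$ of
$Y_{i,1}$ satisfies $\beta_k=\beta'_k=\al_i$. Since $T(i)$ has top
$Y_{i,1}$ and $T(i-r)$ has bottom $Y_{i,1}^{-1}$, we get
\[
 P_i=T(i)^\circ,\qquad Q_i=T(i-r)^\circ .
\]
The terms discarded from $T(i)$ are the $z_{\ovl j}(i)$ with $j\le i$. The
terms kept in $T(i-r)$ are the $z_{\ovl j}(i-r)$ with $j\le i$. This gives
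the first line of Theorem \ref{main1}.

Let $\nu\ge r$. The position $k$ of $Y_{r,\nu}$ satisfies
$\beta_k=\al_\nu$, because it is followed by at most one letter, whose
reflection fixes $\al_\nu$. Being the last variable of its colour,
$Y_{r,\nu}$ is a $j$-block of $\bfi_0$ for every $j$. So
$P_\nu=Y_{r,\nu}$ by Theorem \ref{char}. Likewise the position $k$ of
$Y_{r,\nu^*}$ satisfies $\beta'_k=-w_0\al_{\nu^*}=\al_\nu$, so
$Q_\nu=T_\nu^\circ$. By the mirror image of Proposition \ref{dem} (i), no
level greater than $r$ occurs in $T_\nu$. The levels in $z_a(m)$ are at
least $m$, and at least $m+1$ if $a$ is barred. Hence a level less than
$1$ occurs only if $J$ has $r$ letters and the last is unbarred, that is,
only for $J=\{1,\dots,r\}$. Thus $Q_\nu=T_\nu-Y_{0,\nu}$, and Theorem
\ref{main1} is proved.

The connected components $\supp T(m)$ and $\supp T_\nu$ contain $Y_{m,1}$
and $Y_{0,\nu}$ respectively, so they are $B(Y_{m,1})$ and $B(Y_{0,\nu})$.
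Theorem \ref{main2} is now the remaining assertion of Corollary
\ref{crit}, the case of $P_\nu$ being trivial. \qed

\subsection{Correspondence to the notation of \cite{N2}}
This subsection only compares notations and is not used above. After
writing out the $z$'s, the formulas for $P_i$, $P_\nu$ and $Q_i$ $(i<r)$
are Theorems 7.1, 7.2 (i), 8.1, 8.2, 9.1 and 9.2 of \cite{N2}.

For $C_n$, the factors in \cite[Theorem 7.2 (ii)]{N2} are
$C_u^{(a)}=z_u(n-a)$ and $\ovl C_l^{(l-b)}=z_{\ovl l}(b-1)$. So the sum
there is $T_n-Y_{0,n}$. The coefficient of a monomial $M$ of $Q_n$ is the
number of sets $J$ with $z_J=M$. This is the multiplicity of
\cite[\S7.4]{N2}, where the rectification sends $J$ to the element of
$B(\Lm_n)$ with monomial $z_J$.

For $B_n$ and $D_n$, a triangle $\delta$ of \cite[\S8.5, \S9.4]{N2} is
determined by its label $(\ell_1,\dots,\ell_r)$, where $\ell_0=1$ and
$\ell_j-\ell_{j-1}\in\{0,1\}$. The labels correspond to the subsets
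$J=\{j\mid\ell_j>\ell_{j-1}\}$ of $\{1,\dots,r\}$. If $\epsilon$ is the
indicator function of $J$, the term of $J$ in $T_\nu$ is
\[
 Y_{r+1-\ell_r,\,\nu(J)}^{-1}\prod_{j=1}^{r}
 X_{r+1-\ell_j,\,j}^{\,\epsilon(j)-\epsilon(j+1)} .
\]
For $\nu=n$ this is, row by row, the monomial $\ovl{m(\delta)}$ of
\cite{N2}. For $\nu=n-1$ the colours $n-1$ and $n$ are exchanged. The
omitted triangle $\delta_l$ corresponds to $J=\{1,\dots,r\}$.

\medskip\noindent{\sl Remark.}
In \cite{N2} the function $Q_i$ is denoted by
$\Del_{w_0s_i\Lm_i,\Lm_i}(\Theta)$. By \eqref{minor}, the index of this
minor should be $i^*$. This matters only for $A_n$ and for the spin nodes
of $D_n$ with $n$ odd, and it does not change the explicit formula for
$f_B$.

\end{document}
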